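\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareRobustCommand{\qbinom}{\genfrac{\lbrack}{\rbrack}{0pt}{}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rq}{\mathcal{R}_q}
\newcommand{\Rp}{\mathcal{R}_q^{+}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Maps from the ring of quantum integer-valued polynomials into an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
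\maketitle

\begin{abstract}
Harman and Hopkins classified the maps from their ring of quantum integer-valued polynomials into a field. We classify its maps into every commutative ring. We then show that the fields which are quotients of this ring are exactly the finite fields and the global fields. We list its maximal ideals explicitly, apart from one family in characteristic zero, which is empty unless Wieferich primes are far more common than expected.
\end{abstract}

\section*{Introduction}

All rings below are commutative with identity, and a map of rings means a homomorphism. The letters $q$, $x$ and $T$ are indeterminates, and $p$ is a prime. We write $\N:=\{0,1,2,\ldots\}$, $\Z_p$ for the $p$-adic integers, $[a,b]$ for the set of integers from $a$ to $b$, and $\Phi_n=\Phi_n(q)$ for the $n$th cyclotomic polynomial. The symbols $[n]_q:=(q^n-1)/(q-1)$, $[n]_q!$ and $\qbinom{n}{k}_q$ are the usual $q$-numbers, $q$-factorials and $q$-binomial coefficients. The structure sheaf of an affine scheme is denoted $\cO$. A global field is a finite extension of $\Q$ or of some $\F_p(T)$.

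The ring $\mathcal{R}\subseteq\Q[x]$ of integer-valued polynomials is not Noetherian, but its maps into other rings are well understood. Brizolis~\cite{brizolis} showed that its maximal ideals are indexed by a prime $p$ and an element of $\Z_p$; see also~\cite{cahen}. Its maps into a general ring $A$ are the endomorphisms of the formal multiplicative group over $A$ (see~\cite[Appendix~C]{drinfeld}). Harman and Hopkins~\cite{hh} introduced the $q$-deformations
\[
\Rp:=\{P\in\Q(q)[x]\colon P([n]_q)\in\Z[q]\textrm{ for all }n\in\N\},\qquad \Rq:=\Rp[q^{-1}].
\]
Close relatives of these rings appear in Pridham's work on $q$-de Rham cohomology~\cite{pridham} and in Khovanov's work on Lusztig's integral Cartan algebra~\cite{khovanov}. The main theorem of Harman and Hopkins~\cite[Theorem~8.1]{hh} classifies the maps from $\Rp$ and $\Rq$ into a field. They also ask for the maximal ideals of $\Rq$, and they exhibit one with residue field $\Q$~\cite[\S9.4]{hh}. We know of no later progress on either problem.

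Our main result, Theorem~\ref{thm:main}, removes every hypothesis on the target. For any ring $A$, a map $\Rp\to A$ is the same thing as:
\begin{itemize}
\item an element $\kappa\in A$, the image of $q$;
\item an \emph{exponent} $\alpha$, which is a compatible choice of residues modulo $n$ along the loci $\Phi_n(\kappa)=0$ and of values in $\N\cup\{\infty\}$ along the locus $\kappa=0$ (Section~\ref{sec:exponents});
\item a solution in $A$ of the linear recurrence $t_N=c_N+\kappa\,\Phi_{N+1}(\kappa)\,t_{N+1}$, $N\geq1$, whose constants $c_N$ are computed from $\alpha$ (Section~\ref{sec:main}).
\end{itemize}
We make this more explicit for local rings (Corollary~\ref{cor:local}) and for Noetherian rings (Corollary~\ref{cor:noeth}). The proof in~\cite{hh} goes through the $q$-Lucas theorem, a congruence modulo $\Phi_d$, and so needs $\Phi_d(\kappa)$ to vanish whenever it is not invertible. We instead cover $\Spec\Rp$ by open sets that carry finer and finer coordinates (Section~\ref{sec:coordinates}).

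Concerning the maximal ideals of $\Rq$, we obtain the following:
\begin{itemize}
\item an explicit list of those whose residue field has positive characteristic, and of those containing $z:=1+(q-1)x$ (Theorem~\ref{thm:max});
\item a field is a quotient of $\Rq$ if and only if it is finite or global (Corollary~\ref{cor:fields});
\item any other maximal ideal comes from a pair of algebraic numbers satisfying an explicit condition at all finite places, and forces $\gg\log X$ primes up to $X$ to be Wieferich for the image of $q$ (Theorems~\ref{thm:max} and~\ref{thm:wieferich}).
\end{itemize}
The expected number of Wieferich primes is $O(\log\log X)$, so we expect that there are no ideals of the last kind. We have not proved this, and Section~\ref{sec:future} explains the obstacle.

\section{Local coordinates}\label{sec:coordinates}

We use two facts from~\cite[Proposition~1.2 and Lemma~4.2]{hh}. First, $\Rp$ is a free $\Z[q]$-module on the polynomials
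\[
\qbinom{x}{k}:=\frac{(x-[0]_q)(x-[1]_q)\cdots(x-[k-1]_q)}{q^{\binom k2}[k]_q!},\qquad k\in\N.
\]
Second, a polynomial in $\Q(q)[x]$ of degree $k$ belongs to $\Rp$ as soon as its values at $[0]_q,\ldots,[k]_q$ belong to $\Z[q]$.

In the classical case, if $P\in\mathcal{R}$ and $M$ is a sufficiently divisible integer, then $P(j+MT)\in\Z[T]$ for every integer $j$. So on the progression $j+M\Z$, the polynomial $P$ has integer coefficients in the coordinate $(x-j)/M$. Such a change of coordinate is the familiar N\'eron dilatation of the affine line. For the quantum version, set for $N\geq1$
\[
\pi_N:=q\,\Phi_{N+1},\qquad M_N:=\pi_1\cdots\pi_{N-1}=q^{N-1}\Phi_2\cdots\Phi_N,
\]
so that $M_1=1$. For $j\in\N$ and $P\in\Q(q)[x]$ set
\[
u_{N,j}:=\frac{x-[j]_q}{M_N},\qquad P_{N,j}(q,T):=P([j]_q+M_NT).
\]
Thus $P=P_{N,j}(q,u_{N,j})$. We will often use the factorization
\begin{equation}\label{eq:difference}
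[i]_q-[j]_q=q^{j}\prod_{n\mid i-j,\ n\geq2}\Phi_n\qquad(i>j).
\end{equation}

\begin{lemma}\label{lem:integral}
If $P\in\Rp$ has degree at most $k$ and $N>\binom k2$, then $P_{N,j}\in\Z[q,T]$ for all $j\in\N$.
\end{lemma}

\begin{proof}
By linearity we may take $P=\qbinom xk$. Note that $N\geq k$. We must show that
\[
F:=\prod_{i=0}^{k-1}([j]_q-[i]_q+M_NT)\quad\textrm{is divisible by}\quad q^{\binom k2}\prod_{n=2}^k\Phi_n^{\lfloor k/n\rfloor}
\]
in the unique factorization domain $\Z[q,T]$. Let $n\in[2,k]$. At least $\lfloor k/n\rfloor$ of the indices $i$ are congruent to $j$ modulo $n$, and $\Phi_n$ divides each corresponding factor of $F$. For the power of $q$, observe that $q^{\binom k2}$ divides $M_N$ and that $F\equiv q^{\binom k2}[k]_q!\qbinom jk_q$ modulo $M_N$.
\end{proof}

The coordinates $u_{N,j}$ do not lie in $\Rp$ for $N\geq2$, but the next lemma shows that near each point of $\Spec\Rp$ one of them is defined.

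\begin{lemma}\label{lem:cover}
Let $N\geq1$ and $n:=N!$. There are $\ell_0,\ldots,\ell_{n-1}\in\Rp$ with sum $1$ such that $\ell_j\,u_{N,j}\in\Rp$ for all $j\in[0,n-1]$.
\end{lemma}

\begin{proof}
Take the Lagrange polynomials
\[
\ell_j:=\prod_{i\in[0,n-1],\ i\neq j}\frac{x-[i]_q}{[j]_q-[i]_q}.
\]
They sum to $1$. They lie in $\Rp$ because they have degree $n-1$ and take only the values $0$ and $1$ at $[0]_q,\ldots,[n-1]_q$. The denominator of $\ell_j$ is $\pm q^{\binom j2+j(n-1-j)}[j]_q!\,[n-1-j]_q!$, so
\[
\ell_j\cdot(x-[j]_q)=\pm\, q^{j+\binom{n-j}2}\,[n]_q\qbinom{n-1}{j}_q\qbinom xn .
\]
Here $j+\binom{n-j}2\geq n-1\geq N-1$, and $\Phi_2\cdots\Phi_N$ divides $[n]_q$. Hence the right-hand side lies in $M_N\Rp$.
\end{proof}

Two coordinates with the same $N$ differ by the constant
\[
g_{N,i,j}:=u_{N,j}-u_{N,i}=\frac{[i]_q-[j]_q}{M_N}\in\Q(q).
\]
Let $\Delta_{N,i,j}\in\Z[q]$ be its monic denominator in lowest terms. This is a divisor of $M_N$, and~(\ref{eq:difference}) gives its prime factors:
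\begin{equation}\label{eq:delta}
\begin{aligned}
q\nmid\Delta_{N,i,j}&\iff\min(i,N-1)=\min(j,N-1),\\
\Phi_n\nmid\Delta_{N,i,j}&\iff i\equiv j\bmod n\qquad(n\in[2,N]).
\end{aligned}
\end{equation}

\section{Exponents}\label{sec:exponents}

Fix a ring $A$ and an element $\kappa\in A$. Let $V_0\subseteq\Spec A$ be the vanishing locus of $\kappa$, and for $n\geq2$ let $V_n$ be the vanishing locus of $\Phi_n(\kappa)$. The set $V_0$ meets no other $V_n$, since $\Phi_n(0)=1$. For $n\geq2$, a prime $\fp$ can lie in $V_n$ only if $\kappa$ is a root of unity in the residue field of $\fp$, say of order $d$. In that case $\fp\in V_n$ exactly when $n=d$ in characteristic zero, and exactly when $n=dp^r$ for some $r\in\N$ in characteristic $p$. In particular the $n\geq 2$ with $\fp\in V_n$ form a chain under divisibility.

An \emph{exponent} for $(A,\kappa)$ is a family $\alpha=(\alpha_0,\alpha_2,\alpha_3,\ldots)$ of continuous functions
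\[
\alpha_0\colon V_0\to\N\cup\{\infty\},\qquad\alpha_n\colon V_n\to\Z/n\Z\quad(n\geq2),
\]
such that $\alpha_n\equiv\alpha_m\bmod m$ on $V_m\cap V_n$ whenever $m,n\geq2$ and $m\mid n$. Here $\Z/n\Z$ is discrete and $\N\cup\{\infty\}$ is the one-point compactification of $\N$. So continuity of $\alpha_0$ means that $\min(\alpha_0,N)$ is locally constant for each $N$.

Let $U_{N,j}(\alpha)$ be the set where $\alpha$ agrees with $j$ up to level $N$. By this we mean the set of $\fp\in\Spec A$ such that:
\begin{itemize}
\item if $\fp\in V_0$, then $\min(\alpha_0(\fp),N-1)=\min(j,N-1)$;
\item if $\fp\in V_n$ with $n\in[2,N]$, then $\alpha_n(\fp)\equiv j\bmod n$.
\end{itemize}
Its complement is a finite union of closed sets, so it is open.

Call a family of open sets $U_{N,j}\subseteq\Spec A$, indexed by $N\geq1$ and $j\in\N$, \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $U_{N+1,j}\subseteq U_{N,j}$;
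\item[(A2)] for each $N$, the sets $U_{N,j}$ cover $\Spec A$;
\item[(A3)] for $\fp\in U_{N,i}$, we have $\fp\in U_{N,j}$ if and only if $\Delta_{N,i,j}(\kappa)\notin\fp$.
\end{enumerate}

\begin{lemma}\label{lem:admissible} \
\begin{enumerate}
\item If two admissible families satisfy $U'_{N,j}\subseteq U_{N,j}$ for all $N,j$, then they are equal.
\item The assignment $\alpha\mapsto(U_{N,j}(\alpha))$ is a bijection from exponents to admissible families.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, let $\fp\in U_{N,j}$ and choose $i$ with $\fp\in U'_{N,i}\subseteq U_{N,i}$. By (A3) for $U$ we have $\Delta_{N,i,j}(\kappa)\notin\fp$. By (A3) for $U'$ we then have $\fp\in U'_{N,j}$.

Now let $\alpha$ be an exponent. Property (A1) is clear, and (A3) follows from~(\ref{eq:delta}). To check (A2) at $\fp\in V_0$, take $j:=\min(\alpha_0(\fp),N-1)$. At $\fp\notin V_0$, take $j\equiv\alpha_n(\fp)$ for the largest $n\in[2,N]$ with $\fp\in V_n$, or any $j$ if there is no such $n$. This works because such $n$ form a chain.

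Conversely, let $(U_{N,j})$ be admissible. For $\fp\in V_n$ with $n\geq2$, let $\alpha_n(\fp)$ be the class of any $j$ with $\fp\in U_{n,j}$. This is well defined by (A2), (A3) and~(\ref{eq:delta}). It is locally constant because $U_{n,j}$ is open, and (A1) gives the compatibility for $m\mid n$. In the same way, the rule $a_N(\fp):=\min(j,N-1)$ for $\fp\in V_0\cap U_{N,j}$ defines locally constant functions on $V_0$ with $a_N=\min(a_{N+1},N-1)$. So $a_N=\min(\alpha_0,N-1)$ for a unique continuous $\alpha_0$. We have built an exponent $\alpha$ with $U_{N,j}\subseteq U_{N,j}(\alpha)$, and it is plainly the only one. By the first part these inclusions are equalities.
\end{proof}

The ring $\Rp$ itself carries a natural exponent. Let $W_{N,j}$ be the set of primes $\fP$ of $\Rp$ such that $u_{N,j}$ lies in the localization $(\Rp)_{\fP}$. It is open, and $u_{N,j}\in\cO(W_{N,j})$.

\begin{proposition}\label{prop:universal}
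The family $(W_{N,j})$ is admissible for $(\Rp,q)$.
\end{proposition}

\begin{proof}
Property (A1) holds because $u_{N,j}=\pi_Nu_{N+1,j}$, and (A2) follows from Lemma~\ref{lem:cover}. For (A3) we need that $g_{N,i,j}\in(\Rp)_{\fP}$ if and only if $\Delta_{N,i,j}\notin\fP$. The ``if'' direction is clear. Suppose that $g_{N,i,j}G\in\Rp$ for some $G\in\Rp\setminus\fP$. Then $\Delta_{N,i,j}$ divides every coefficient of $G$ in the basis $\qbinom xk$. Hence $G\in\Delta_{N,i,j}\Rp$, and so $\Delta_{N,i,j}\notin\fP$.
\end{proof}

\section{Classification of maps into a ring}\label{sec:main}

We first attach constants $c_N\in A$ to each exponent $\alpha$ for $(A,\kappa)$. Write $U_{N,j}:=U_{N,j}(\alpha)$. By (A3), $g_{N,i,j}(\kappa)$ is a well-defined section of $\cO$ on $U_{N,i}\cap U_{N,j}$. For fixed $N$ these sections form a \v{C}ech $1$-cocycle. Since $H^1(\Spec A,\cO)=0$, we can choose $b_{N,j}\in\cO(U_{N,j})$ with
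\[
b_{N,j}-b_{N,i}=g_{N,i,j}(\kappa)\quad\textrm{on }U_{N,i}\cap U_{N,j}.
\]
Fix one such choice for each $\alpha$, with $b_{1,j}:=-[j]_\kappa$ on $U_{1,j}=\Spec A$. Because $\pi_Ng_{N+1,i,j}=g_{N,i,j}$, there is a unique $c_N\in A$ such that
\begin{equation}\label{eq:digits}
c_N=\pi_N(\kappa)\,b_{N+1,j}-b_{N,j}\quad\textrm{on }U_{N+1,j}\textrm{ for every }j.
\end{equation}
Telescoping gives $\sum_{n<N}c_nM_n(\kappa)=[j]_\kappa+M_N(\kappa)b_{N,j}$ on $U_{N,j}$. Thus the element
\[
[\alpha]_\kappa:=\sum_{n\geq1}c_nM_n(\kappa)\in\varprojlim_N A/M_N(\kappa)A
\]
depends only on $\alpha$. We regard it as the $q$-number of $\alpha$, with digits $c_n$. When $\kappa$ is a unit, the ring in which it lives is a variant of Habiro's cyclotomic completion~\cite{habiro}.

\begin{theorem}\label{thm:main}
Let $A$ be any ring and let $\kappa\in A$. The maps $\varphi\colon\Rp\to A$ with $\varphi(q)=\kappa$ are in bijection with the pairs $(\alpha,t)$, where $\alpha$ is an exponent for $(A,\kappa)$ and $t=(t_1,t_2,\ldots)$ is a sequence in $A$ satisfying
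\begin{equation}\label{eq:system}
t_N=c_N+\pi_N(\kappa)\,t_{N+1}\qquad\textrm{for all }N\geq1.
\end{equation}
The map attached to $(\alpha,t)$ has $\varphi(x)=t_1$. On a polynomial $P$ of degree at most $k$ it is given, for any $N>\binom k2$, by
\begin{equation}\label{eq:formula}
\varphi(P)=P_{N,j}(\kappa,\,t_N+b_{N,j})\quad\textrm{on }U_{N,j}(\alpha).
\end{equation}
The maps $\Rq\to A$ correspond to the case in which $\kappa$ is a unit.
\end{theorem}

\begin{proof}
Define an \emph{atlas} to be an admissible family $(U_{N,j})$ together with sections $s_{N,j}\in\cO(U_{N,j})$ such that
\begin{align}
s_{N,j}-s_{N,i}&=g_{N,i,j}(\kappa)&&\textrm{on }U_{N,i}\cap U_{N,j},\label{eq:atlas1}\\
s_{N,j}&=\pi_N(\kappa)\,s_{N+1,j}&&\textrm{on }U_{N+1,j}.\label{eq:atlas2}
\end{align}
By Lemma~\ref{lem:admissible}, the admissible family amounts to an exponent $\alpha$. Condition~(\ref{eq:atlas1}) says that for each $N$ the sections $s_{N,j}-b_{N,j}$ glue to an element $t_N\in A$. By~(\ref{eq:digits}), condition~(\ref{eq:atlas2}) then becomes~(\ref{eq:system}). So atlases are the same as pairs $(\alpha,t)$, and it remains to match atlases with maps.

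{\bf Step 1 (from a map to an atlas)}: By Proposition~\ref{prop:universal}, $(W_{N,j},u_{N,j})$ is an atlas for $(\Rp,q)$. Given $\varphi$, we pull it back along $\Spec A\to\Spec\Rp$. All the defining conditions are preserved, so this gives an atlas for $(A,\kappa)$. It has $t_1=s_{1,0}=\varphi(x)$.

{\bf Step 2 (from an atlas to a map)}: Let $(U_{N,j},s_{N,j})$ be an atlas, let $P\in\Rp$ have degree at most $k$, and let $N>\binom k2$. By Lemma~\ref{lem:integral} we may form the sections $P_{N,j}(\kappa,s_{N,j})\in\cO(U_{N,j})$. In $\Z[q,T][\Delta_{N,i,j}^{-1}]$ we have
\[
P_{N,i}(q,T)=P_{N,j}(q,T+g_{N,i,j}).
\]
So by~(\ref{eq:atlas1}) these sections agree on overlaps, and they glue to an element $\varphi(P)\in A$. This element does not depend on $N$, by~(\ref{eq:atlas2}) and the identity $P_{N+1,j}(q,T)=P_{N,j}(q,\pi_NT)$. The substitution $P\mapsto P_{N,j}$ respects sums and products and fixes $\Z[q]$. Hence $\varphi$ is a ring map with $\varphi(q)=\kappa$. It is the map~(\ref{eq:formula}).

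{\bf Step 3 (the constructions are inverse)}: If we start from a map, then Steps~1 and~2 return that map, because $P=P_{N,j}(q,u_{N,j})$ on $W_{N,j}$.

Now start from an atlas $(U,s)$. Let $\varphi$ be its map, and let $(U',s')$ be the atlas of $\varphi$. Take $\fp\in U'_{N,i}$. Then $u_{N,i}=F/G$ for some $F,G\in\Rp$ with $\varphi(G)\notin\fp$, and the germ of $s'_{N,i}$ at $\fp$ is $\varphi(F)/\varphi(G)$. Choose $L\geq N$ so large that Lemma~\ref{lem:integral} applies to $F$ and $G$ at level $L$, and choose $j$ with $\fp\in U_{L,j}\subseteq U_{N,j}$. Substituting $x:=[j]_q+M_LT$ in $F=u_{N,i}G$ gives
\begin{equation}\label{eq:key}
F_{L,j}=\Bigl(g_{N,j,i}+\frac{M_L}{M_N}\,T\Bigr)G_{L,j}.
\end{equation}
It follows that $g_{N,j,i}G_{L,j}\in\Z[q,T]$, and so $\Delta_{N,j,i}$ divides $G_{L,j}$ in $\Z[q,T]$. But $G_{L,j}(\kappa,s_{L,j})=\varphi(G)$ is a unit in $A_\fp$. Therefore $\Delta_{N,j,i}(\kappa)\notin\fp$, and (A3) gives $\fp\in U_{N,i}$.

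We can now evaluate~(\ref{eq:key}) in $A_\fp$ at $q:=\kappa$ and $T:=s_{L,j}$. By~(\ref{eq:atlas2}) and~(\ref{eq:atlas1}), the result is
\[
\varphi(F)/\varphi(G)=g_{N,j,i}(\kappa)+s_{N,j}=s_{N,i}.
\]
So $U'_{N,i}\subseteq U_{N,i}$, and $s'_{N,i}=s_{N,i}$ on $U'_{N,i}$. The first part of Lemma~\ref{lem:admissible} now shows that $(U',s')=(U,s)$.
\end{proof}

The recurrence~(\ref{eq:system}) is governed by a single module, $\Omega:=\bigcup_NM_N^{-1}\Z[q]$. In the next statement $A$ is a $\Z[q]$-module through $q\mapsto\kappa$.

\begin{corollary}\label{cor:ext}
Each exponent $\alpha$ determines a class in $\mathrm{Ext}^1_{\Z[q]}(\Omega,A)$, which vanishes if and only if some map has exponent $\alpha$. In that case $\mathrm{Hom}_{\Z[q]}(\Omega,A)$ acts simply transitively on the maps with exponent $\alpha$.
\end{corollary}

\begin{proof}
The module $\Omega$ has a free resolution of length one, with generators $e_N\mapsto M_N^{-1}$ and relations $e_N-\pi_Ne_{N+1}$. So $\mathrm{Hom}$ and $\mathrm{Ext}^1$ are the kernel and cokernel of the operator $(t_N)\mapsto(t_N-\pi_N(\kappa)t_{N+1})$ on sequences in $A$. Take the class of $(c_N)$. By~(\ref{eq:digits}) it does not depend on the choice of the $b_{N,j}$.
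\end{proof}

\section{Local rings and Noetherian rings}\label{sec:local}

Let $A$ be local, with maximal ideal $\fm$. Given an exponent $\alpha$, choose $j_N\in\N$ with $\fm\in U_{N,j_N}(\alpha)$, taking $j_1:=0$. Then $U_{N,j_N}(\alpha)$ is all of $\Spec A$, and we can take $b_{N,j}:=g_{N,j_N,j}(\kappa)$. No gluing remains, and~(\ref{eq:digits}) and~(\ref{eq:formula}) become
\begin{equation}\label{eq:local}
c_N=\left.\frac{[j_{N+1}]_q-[j_N]_q}{M_N}\right|_{q:=\kappa},\qquad\varphi(P)=P_{N,j_N}(\kappa,t_N),
\end{equation}
where the fraction is put in lowest terms before it is evaluated.

\begin{corollary}\label{cor:local}
Let $A$ be local with residue field $\mathbf{k}$, and let $\kappa\in A$ have residue $\omega\in\mathbf{k}$. The maps $\Rp\to A$ with $q\mapsto\kappa$ are parametrized, through~(\ref{eq:local}), by the following data.
\begin{enumerate}
\item {\bf $\boldsymbol{\omega=0}$}: an element $\alpha\in\N\cup\{\infty\}$ and a solution of~(\ref{eq:system}).
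\item {\bf $\boldsymbol{\omega}$ of order $\boldsymbol{d}$, $\mathbf{k}$ of characteristic $\boldsymbol{p}$}: an element $\alpha\in\Z/d\Z\times\Z_p$ and a solution of~(\ref{eq:system}).
\item {\bf $\boldsymbol{\omega}$ of order $\boldsymbol{d}$, $\mathbf{k}$ of characteristic zero}: an element $\alpha\in\Z/d\Z$ and an arbitrary $t_d\in A$.
\item {\bf $\boldsymbol{\omega\neq0}$ of infinite order}: an arbitrary $t_1\in A$.
\end{enumerate}
In Cases~1 and~2, each $\alpha$ admits at most one solution if $\bigcap_r\fm^r=0$, and exactly one if $A$ is $\fm$-adically separated and complete.
\end{corollary}

\begin{proof}
Each nonempty $V_n$ is connected and contains $\fm$. So an exponent is just a compatible family of values at $\fm$, and this gives the listed sets of exponents. In Case~3 the element $\pi_N(\kappa)$ is a unit for $N\geq d$, so a solution of~(\ref{eq:system}) is freely and uniquely determined by $t_d$. Case~4 is the same with $1$ in place of $d$. In Cases~1 and~2, infinitely many $\pi_N(\kappa)$ lie in $\fm$. Hence the terms of the difference of two solutions lie in $\bigcap_r\fm^r$. If $A$ is separated and complete, then $t_N:=\sum_{n\geq N}c_n\cdot(M_n/M_N)(\kappa)$ converges and is a solution.
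\end{proof}

When $A$ is a field we recover the classification of~\cite[Theorem~8.1]{hh}. Over other local rings, both existence and uniqueness can fail in Case~2. For example, take $\kappa=1$. If $A=\Z_{(p)}$, then an exponent $\alpha\in\Z_p$ occurs only if $\alpha\in\Z_{(p)}$. If $A$ is the square-zero extension $\Z_p\oplus\Q_p/\Z_p$, then every $\alpha\in\Z_p$ occurs, and the maps with exponent $\alpha$ form a torsor under $\mathrm{Hom}(\Z[1/p],\Q_p/\Z_p)\simeq\Q_p$.

For most rings met in practice, the sequence $t$ can be replaced by a single element.

\begin{corollary}\label{cor:noeth} \
\begin{enumerate}
\item Suppose that no $\pi_N(\kappa)$ is a zero divisor in $A$. Then the maps $\Rp\to A$ with $q\mapsto\kappa$ correspond to the pairs $(\alpha,\tau)$, where $\alpha$ is an exponent and $\tau\in A$ has image $[\alpha]_\kappa$ in $\varprojlim A/M_N(\kappa)A$.
\item Suppose that $A$ is Noetherian. Choose $N_0$ so that each of the finitely many associated primes of $A$ contains $\pi_N(\kappa)$ either for no $N\geq N_0$ or for infinitely many $N$. Put $m_N:=(M_N/M_{N_0})(\kappa)$. Then the maps correspond to the pairs $(\alpha,\tau)$, where $\alpha$ is an exponent and $\tau\in A$ satisfies
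\[
\tau\equiv\sum_{n=N_0}^{N-1}c_nm_n\mod m_NA\qquad\textrm{for all }N\geq N_0.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
In the first part put $N_0:=1$, so that the two conditions on $\tau$ read the same. A solution of~(\ref{eq:system}) gives such a $\tau$, namely $t_{N_0}$. We show that each such $\tau$ comes from exactly one solution.

Let $I$ be the ideal of elements killed by some $m_N$. We claim that for each $N$, the element $(M_L/M_N)(\kappa)$ kills $I$ once $L$ is large. In the first part $I=0$. In the second part $I$ is killed by a single $m_{N_1}$, so each associated prime of the module $I$ contains $\pi_n(\kappa)$ for infinitely many $n$. Some product of powers of these primes kills $I$, and the claim follows.

For $N\geq N_0$ let $E_N$ be the set of $a\in A$ with $\tau=\sum_{n=N_0}^{N-1}c_nm_n+m_Na$. It is nonempty and lies in one coset of $I$. The rule $a\mapsto c_N+\pi_N(\kappa)a$ sends $E_{N+1}$ to $E_N$, and the solutions with $t_{N_0}=\tau$ correspond to the points of $\varprojlim E_N$. By the claim, the image of $E_L$ in $E_N$ is a single point for large $L$. So this inverse limit has exactly one point.
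\end{proof}

\section{Maximal ideals}\label{sec:max}

In this section it is convenient to use the variable $z=1+(q-1)x$, which takes the value $q^n$ at $x=[n]_q$. Let $K$ be a field, let $\kappa\in K^\times$ not be a root of unity, and let $\eta\in K$. Substituting $q:=\kappa$ and $z:=\eta$ gives a map $\varphi_{\kappa,\eta}\colon\Rq\to K$. Every map $\Rq\to K$ with $q\mapsto\kappa$ has this form.

We write $\fP_{\kappa,\eta}$ for the kernel. When we use this notation we assume that $\kappa$ and $\eta$ generate the field $K$. Then $K$ is the fraction field of $\Rq/\fP_{\kappa,\eta}$, so the ideal determines $(K,\kappa,\eta)$ up to isomorphism.

Suppose that $K$ is a global field. For a nonarchimedean place $v$, let $K_v$ be the completion and $\cO_v$ its valuation ring. Call $v$ a \emph{witness} for $(\kappa,\eta)$ if $\kappa\in\cO_v^\times$ and $\eta$ lies in the closure of $\kappa^{\Z}$ in $K_v$. This closure is a compact subgroup of $\cO_v^\times$, so $(\kappa,0)$ never has a witness. The next lemma is a form of the classical fact that polynomial closure and topological closure agree in a local field (see~\cite{cahen}).

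\begin{lemma}\label{lem:witness}
The image of $\varphi_{\kappa,\eta}$ lies in $\cO_v$ if and only if $v$ is a witness.
\end{lemma}

\begin{proof}
Suppose the image lies in $\cO_v$. Then $\kappa\in\cO_v^\times$, and since the residue field is finite we are in Case~2 of Corollary~\ref{cor:local}. By~(\ref{eq:local}) we have $\varphi_{\kappa,\eta}(x)=[j_N]_\kappa+M_N(\kappa)t_N$, where $t_N\in\cO_v$ and $M_N(\kappa)\to0$. Therefore $\eta=\lim\kappa^{j_N}$.

Conversely, let $\kappa\in\cO_v^\times$ and $P\in\Rq$. Then $\varphi_{\kappa,\eta}(P)$ is a polynomial function of $\eta$. It takes values in $\cO_v$ on $\kappa^{\N}$, and hence on the closure of $\kappa^\N$, which equals that of $\kappa^\Z$.
\end{proof}

\begin{lemma}\label{lem:root}
Suppose that $\eta^m\in\kappa^{\Z}$. Let $v$ be a nonarchimedean place whose residue characteristic $p$ does not divide $m$. If $\kappa\in\cO_v^\times$ and $\kappa^n/\eta\equiv1$ modulo $v$ for some $n$, then $v$ is a witness.
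\end{lemma}

\begin{proof}
The units congruent to $1$ modulo $v$ form a pro-$p$ group. So $y:=\kappa^n/\eta$ lies in the closed subgroup generated by $y^m$, and $y^m\in\kappa^{\Z}$.
\end{proof}

When $K$ is a number field, we call the pair $(\kappa,\eta)$ \emph{exceptional} if $\eta\neq0$ and there is no witness.

\begin{theorem}\label{thm:max}
The maximal ideals of $\Rq$ are exactly the following.
\begin{enumerate}
\item {\bf Finite fields}: the kernels of the maps $\Rq\to\F_p[q]/(f)$ sending $q$ to its class, where $f\neq q$ is monic and irreducible. For each $p$ and $f$ they are indexed by $\Z/d\Z\times\Z_p$, where $d$ is the order of $q$ modulo $f$.
\item {\bf Function fields}: the ideals $\fP_{\kappa,\eta}$ with $K$ a global field of characteristic $p$, such that $\eta^m\notin\kappa^{\Z}$ for every $m\geq1$ prime to $p$.
\item {\bf Number fields}: the ideals $\fP_{\kappa,\eta}$ with $K$ a number field, such that either $\eta=0$ or $(\kappa,\eta)$ is exceptional.
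\end{enumerate}
\end{theorem}

\begin{proof}
Let $\fP$ be a prime of $\Rq$, let $B:=\Rq/\fP$ have fraction field $K$, and let $\kappa$ and $\eta$ be the images of $q$ and $z$. We must decide when $B=K$.

{\bf Case 1 ($\boldsymbol{\kappa}$ a root of unity)}: Let $d$ be the order of $\kappa$. Suppose that $K$ has characteristic $p$. By Corollary~\ref{cor:local}, each $\alpha\in\Z/d\Z\times\Z_p$ gives exactly one map to $K$ and exactly one map to $\F_p[\kappa]$. So $B=\F_p[\kappa]$ is a finite field, and we get the first family.

Suppose that $K$ has characteristic zero. By~\cite[Theorem~8.1]{hh} there are $s\in K$ and $n_0\in[0,d-1]$ such that $\qbinom{x}{dm+m_0}$ maps to $\binom sm\qbinom{n_0}{m_0}_{q:=\kappa}$ for all $m\in\N$ and $m_0\in[0,d-1]$. Thus $B$ is generated by $\kappa$ and the $\binom sm$. If $s$ is transcendental, then $B\subseteq\Q(\kappa)[s]\neq K$. If $s$ is algebraic, choose a prime $p$ that splits completely in $K$ and at which $s$ is integral. Then $B$ embeds in $\Z_p$, so again $B\neq K$.

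{\bf Case 2 ($\boldsymbol{\kappa}$ not a root of unity, $\boldsymbol{K}$ not global)}: Let $F\subseteq K$ be the subfield generated by $\kappa$. If $\eta$ is transcendental over $F$, then $B\subseteq F[\eta]\neq K$. Otherwise $K$ is finite over $F$. Since $K$ is not global, it must then have characteristic zero, with $\kappa$ transcendental. For all but finitely many $p$, the discrete valuation ring $D:=\Z[\kappa]_{p\Z[\kappa]}$ contains the coefficients of the minimal polynomial of $\eta$ over $F$. The elements $\kappa$ and $\kappa^n-1$, $n\geq1$, are units of $D$. So $B\subseteq D[\eta]$, which is integral over $D$ and hence is not a field. Again $B\neq K$.

{\bf Case 3 ($\boldsymbol{\kappa}$ not a root of unity, $\boldsymbol{K}$ global)}: We have $B\neq K$ if and only if $B$ lies in a proper valuation ring of $K$. By Lemma~\ref{lem:witness} this happens if and only if there is a witness. This settles number fields, and it settles $\eta=0$. It remains to show that in characteristic $p$, with $\eta\neq0$, there is a witness if and only if $\eta^m\in\kappa^{\Z}$ for some $m\geq1$ prime to $p$.

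Suppose that $\eta^m=\kappa^k$ with $p\nmid m$. Choose $n$ with $nm\neq k$ and put $y:=\kappa^n/\eta$. Then $y^m=\kappa^{nm-k}$, so $y$ is nonconstant and $y-1$ has a zero $v$. The same equation shows that $\kappa$ is a unit at $v$. By Lemma~\ref{lem:root}, $v$ is a witness.

For the converse we use the standard argument for Leopoldt's problem in function fields; compare Kisilevsky~\cite{kisilevsky}. Let $v$ be a witness and let $\Gamma$ be the closure of $\kappa^{\Z}$ in $K_v$. For each $r$, the set $\bigcup_{0\leq j<p^r}\kappa^j\Gamma^{p^r}$ is compact and contains $\kappa^{\Z}$, so it is all of $\Gamma$. Thus some $\eta\kappa^{-j}$ is a $p^r$th power in $K_v$. Since $K_v/K$ is separable, it is a $p^r$th power in $K$.

Let $S$ be the set of zeros and poles of $\kappa$ and $\eta$, and let $E\subseteq K^\times$ be the group of $S$-units. We have shown that the class of $\eta$ in the finitely generated group $E/\kappa^{\Z}$ is a $p^r$th power for every $r$. Hence this class has finite order prime to $p$.
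\end{proof}

The example of~\cite[\S9.4]{hh}, in which $q\mapsto\frac12$ and $x\mapsto2$, is the ideal $\fP_{1/2,\,0}$.

\begin{corollary}\label{cor:fields}
A field is a quotient of $\Rq$ if and only if it is a finite field or a global field.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:max} no other field occurs, and every finite field does. For a number field, take $\eta:=0$ and let $\kappa$ be a nonzero primitive element that is not a root of unity. For a global field $K$ of characteristic $p$, choose $\kappa$ with $K/\F_p(\kappa)$ finite and separable, and choose a primitive element $\eta\neq0$ of this extension. After multiplying $\eta$ by a power of $\kappa-1$, we may assume that $\eta$ vanishes at a zero of $\kappa-1$. Then no positive power of $\eta$ lies in $\kappa^{\Z}$.
\end{proof}

\section{Exceptional pairs and Wieferich primes}\label{sec:wieferich}

Let $\kappa$ be a nonzero algebraic number that is not a root of unity. We say that $p$ is \emph{Wieferich for $\kappa$} if $\kappa^{\mathrm{N}\fp-1}\equiv1\bmod\fp^2$ for some prime $\fp$ of $\Q(\kappa)$ above $p$, where $\mathrm{N}\fp$ is the norm. The usual heuristic~\cite{cdp} gives this event probability $O(1/p)$, and so predicts $O(\log\log X)$ such primes up to $X$.

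We will need two results from Diophantine approximation. Normalize the absolute values of a number field $K$ so that the product formula holds and $h(y)=\sum_v\log^+|y|_v$ is the absolute logarithmic height. For $y\neq1$ put $\lambda_v(y):=\log^+(1/|y-1|_v)$. Then
\begin{equation}\label{eq:height}
\sum_v\lambda_v(y)=h(y-1)=h(y)+O(1).
\end{equation}

\begin{theorem}[Ridout; Corvaja--Zannier 2005~\cite{cz}]\label{thm:cz}
Let $S$ be a finite set of places of $K$ containing the archimedean ones, and let $\epsilon>0$.
\begin{enumerate}
\item All but finitely many $S$-units $y$ satisfy $\sum_{v\in S}\lambda_v(y)\leq\epsilon\, h(y)$.
\item All but finitely many multiplicatively independent pairs $(y,y')$ of $S$-units satisfy $\sum_v\min(\lambda_v(y),\lambda_v(y'))\leq\epsilon\max(h(y),h(y'))$.
\end{enumerate}
\end{theorem}

The first part is Ridout's theorem, in the form quoted in the proof of~\cite[Proposition~2]{cz}. The second is~\cite[Corollary~1 and~(1.3)]{cz}. The count at the end of the next proof is in the spirit of the one by which Murty, S\'eguin and Stewart~\cite{mss} find $\gg\log X$ primes up to $X$ dividing some $a^n-b$.

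\begin{theorem}\label{thm:wieferich}
Let $(\kappa,\eta)$ be exceptional. Then $\kappa$ and $\eta$ are multiplicatively independent. Moreover there is a $c>0$ such that, for all large $X$, at least $c\log X$ primes $p\leq X$ are Wieferich for $\kappa$.
\end{theorem}

\begin{proof}
Enlarging $K$ does not create a witness, so we may assume that $K/\Q$ is Galois. Let $S$ be a finite Galois-stable set of places that contains the archimedean places, the ramified places, the places above $2$, and the places where $\kappa$ or $\eta$ is not a unit. Put $y_n:=\kappa^n/\eta$ for $n\geq1$. Then $h(y_n)=nh(\kappa)+O(1)$, and $h(\kappa)>0$.

{\bf Step 1 (independence)}: Suppose that $\eta^m\in\kappa^{\Z}$ for some $m\geq1$, and add the places dividing $m$ to $S$. By~(\ref{eq:height}) and the first part of Theorem~\ref{thm:cz}, for large $n$ there is a place $v\notin S$ with $\lambda_v(y_n)>0$. By Lemma~\ref{lem:root} it is a witness, a contradiction. So $\kappa$ and $\eta$ are independent. In particular no $y_n$ is a root of unity.

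{\bf Step 2 (good places)}: Call $\sigma\in\mathrm{Gal}(K/\Q)$ \emph{good} if, for a single sign $e=\pm1$, both $\sigma(\kappa)/\kappa^e$ and $\sigma(\eta)/\eta^e$ are roots of unity. Call a place $v\notin S$ good if its Frobenius element $\sigma_v$ is good.

The numbers $y_n$ and $\sigma(y_n)$ have the same positive height. So if they are multiplicatively dependent, then $\sigma(y_n)/y_n^e$ is a root of unity for some sign $e$. If this happens for two values of $n$ with the same sign, then $\sigma$ is good. Hence, when $\sigma$ is not good, $y_n$ and $\sigma(y_n)$ are independent for all large $n$.

If $\sigma_v=\sigma$, then $\lambda_v(y_n)=\lambda_v(\sigma(y_n))$. By the second part of Theorem~\ref{thm:cz}, the places outside $S$ that are not good therefore contribute $o(n)$ to $\sum_v\lambda_v(y_n)$. By the first part, so do the places in $S$. Summing~(\ref{eq:height}) over $n\in[1,N]$ gives
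\begin{equation}\label{eq:mass}
\sum_{v\textrm{ good}}\ \sum_{n=1}^N\lambda_v(y_n)=\bigl(\tfrac12h(\kappa)+o(1)\bigr)N^2.
\end{equation}

{\bf Step 3 (the Wieferich condition)}: Let $v$ be a good place above $p$ with $\lambda_v(y_n)>0$, and let $d$ be the order of $\kappa$ modulo $v$. We claim that
\begin{equation}\label{eq:strict}
1\leq\ord_v(y_n-1)<\ord_v(\kappa^d-1).
\end{equation}
Since $p$ is odd and unramified, the logarithm is an isometric isomorphism $1+p\cO_v\to p\cO_v$, and it commutes with $\sigma_v$. In particular $1+p\cO_v$ is torsion-free. It contains $y_n$ and $\kappa^d$, so goodness gives $\sigma_v(y_n)=y_n^e$ and $\sigma_v(\kappa^d)=\kappa^{de}$. Thus $\beta:=\log(y_n)/\log(\kappa^d)$ is fixed by $\sigma_v$, which means that $\beta\in\Q_p$.

If the second inequality in~(\ref{eq:strict}) failed, then $\beta$ would lie in $\Z_p$. The equation $y_n=(\kappa^d)^\beta$ would then make $v$ a witness. This proves~(\ref{eq:strict}). In particular $\ord_v(\kappa^d-1)\geq2$, and since $v$ is unramified, $p$ is Wieferich for $\kappa$.

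{\bf Step 4 (counting)}: Fix a good place $v$, with $d$ as above. The $n\in[1,N]$ with $\lambda_v(y_n)>0$ lie in one class modulo $d$, so there are at most $N/d+1$ of them. By~(\ref{eq:height}) and~(\ref{eq:strict}), each satisfies
\[
\frac{\log p}{[K:\Q]}\leq\lambda_v(y_n)\leq\min\bigl(h(y_n-1),\,h(\kappa^d-1)\bigr)\leq C\min(N,d),
\]
where $C$ depends only on $\kappa$ and $\eta$. So $v$ contributes at most $2CN$ to~(\ref{eq:mass}), and therefore $\gg N$ good places contribute. Each lies above a prime $p\leq\exp(C[K:\Q]N)$ that is Wieferich for $\kappa$, and at most $[K:\Q]$ places lie above any one prime. Taking $N:=\lfloor\log X/(C[K:\Q])\rfloor$ finishes the proof.
\end{proof}

\section{Open questions and future directions}\label{sec:future}

\subsection{Are there exceptional pairs?}

We expect that there are none. Equivalently, every maximal ideal of $\Rq$ with residue field of characteristic zero should contain $z$. By Theorem~\ref{thm:wieferich} this would follow from a bound $o(\log X)$ on the number of Wieferich primes up to $X$ for each $\kappa$. No such bound is known.

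Any proof will have to say something about Wieferich primes. Let $\kappa$ and $\eta$ be rational. If $p$ is a witness and $\kappa^{p-1}\equiv1\bmod p^2$, then also $\eta^{p-1}\equiv1\bmod p^2$. Now suppose that only finitely many primes were non-Wieferich for $\kappa$. Then $(\kappa,\eta)$ would be exceptional for every nonzero integer $\eta$ that is divisible by all of those primes and has no Wieferich prime of its own. Bachmann~\cite{bachmann}, using a method of Matsusaka, has very recently shown that infinitely many primes are non-Wieferich for $2$. We know of no such result for a general base.

\subsection{Localizations of \texorpdfstring{$\Rq$}{Rq}}

Let $\fP$ be a maximal ideal of $\Rq$ with finite residue field and exponent $\alpha\in\Z/d\Z\times\Z_p$. By Lemmas~\ref{lem:integral} and~\ref{lem:cover}, the ring $(\Rq)_{\fP}$ is a union of localizations of the polynomial rings $\Z[q,u_{N,j_N}]$. For which $\alpha$ is this union Noetherian?

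\end{document}
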